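\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sn}{\mathbb S^n}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Funk Transforms with Convex Centers]{Spherical Funk Transforms with One and Two Convex Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 44A12; Secondary 35B60, 52A20}
\maketitle

\begin{abstract}
We integrate a function on the unit sphere $\sn$ over its sections by the hyperplanes that support a compact convex set inside the sphere. We prove that any two disjoint convex sets determine the function. The same holds for overlapping sets which are neither nested nor internally tangent, and neither condition can be dropped. One convex set suffices if the function vanishes near a single cap cut off by a supporting hyperplane. No smoothness or symmetry of the sets is assumed. The results also hold for integrals over caps. They give uniqueness, in every dimension, in the linearization at ellipsoids of two problems of Yaskin and Zhang.
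\end{abstract}

\section{Introduction}

Let $A$ be a nonempty compact convex set in the open unit ball of $\R^{n+1}$, $n\ge2$, with support function $h_A$. For a function $f$ on the unit sphere $\sn$ and for $u\in\sn$, put
\begin{equation}\label{def}
(F_Af)(u)=\int\limits_{y\cdot u=h_A(u)}f(y)\,dS(y),\qquad
(C_Af)(u)=\int\limits_{y\cdot u>h_A(u)}f(y)\,dy.
\end{equation}
Thus $F_A$ integrates over the sections of $\sn$ by the supporting hyperplanes of $A$, and $C_A$ over the caps which they cut off. We call $A$ the \emph{center}. Our question is which centers, and which pairs of centers, determine $f$.

If $A$ is the origin, $F_A$ is the classical Funk transform. Other one-point centers were treated by Salman \cite{Sa}, Quellmalz \cite{Qz}, and Agranovsky and Rubin \cite{AR}. The last paper shows that one point leaves an infinite-dimensional kernel, while two distinct points determine every continuous function. Agranovsky \cite{A} described the injective pairs of points when exterior points are allowed. In \cite{AR,A}, a M\"obius map reduces each transform to a classical one, and the equation $F_Af=0$ becomes a pointwise symmetry of $f$. The other well understood center is a ball about the origin. There spherical harmonics diagonalize $F_A$, and injectivity depends on the zeros of Gegenbauer polynomials \cite{Sch,BZ,Ru}. For a general convex center neither device is available.

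The question has a nonlinear counterpart. Falconer \cite{Fa} and Gardner \cite{Ga} studied the determination of a convex body by the volumes of its sections through two points. Barker and Larman \cite{BL} proposed to use the hyperplanes supporting an inner body; see \cite{HR} for recent work. Yaskin and Zhang \cite[Problems 1.3 and 1.4]{YZ} asked whether the sections, or the caps, associated with \emph{two} inner bodies suffice. They proved this in the plane, under assumptions on the inner bodies, by iterating maps along tangent chords. The linearizations of their problems at the ball are the pairs $(F_A,F_B)$ and $(C_A,C_B)$.

We show that uniqueness from two centers depends on their relative position and requires nothing of their shape. Say that $A$ and $B$ are \emph{internally tangent} if they have a common point with a common outer normal, that is, $a\cdot u=h_A(u)=h_B(u)$ for some $a\in A\cap B$ and $u\in\sn$. Our main result is the following.

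\smallskip
\emph{If neither of $A$, $B$ contains the other and they are not internally tangent, then $(F_A,F_B)$ and $(C_A,C_B)$ are injective. In particular, this holds for all disjoint $A$ and $B$.}
\smallskip

We also prove a support theorem for an arbitrary single center. For spheres of constant radius such theorems were obtained by Quinto \cite{Q}, using real analyticity. Spheres of smoothly varying radius in $\R^n$ are studied in \cite{WQ}. Our families of spheres are only Lipschitz.

The proofs regard (\ref{def}) as restrictions of a wave to spacelike hypersurfaces. We show that a wave which vanishes on two crossing hypersurfaces must vanish near some point of the wedge between them, and then continue this zero. The tools are Holmgren's theorem and Carleman inequalities \cite{Ho}. The weights used in the wedge are modelled on those of Froese and Herbst \cite{FH} and Mazzeo \cite{Ma}. Related weights for the wave operator appear in \cite{IK}.

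The results concern uniqueness only. We obtain no inversion formula, and for the nonlinear problems we prove only that ellipsoids are rigid under analytic deformations. All $L^2$ functions are covered, except for sections on $\mathbb S^2$, where the proof needs half a derivative.

\medskip
\noindent\textbf{Plan of the Paper.} Section 2 introduces the wave equation and a weighted inequality. Section 3 treats continuation along a Lipschitz hypersurface and the case of one center. Two centers are considered in Section 4. Section 5 gives consequences for lower-dimensional sections and for convex bodies. The local Theorem \ref{edge}, on which Section 4 rests, is proved in Section 6.

The main results are Theorems \ref{one} and \ref{two}.

\section{Preliminaries}

\subsection{Notation}
Functions may be assumed real. We set $\nu=(n-1)/2$. The letter $T$ stands for either $F$ or $C$, and $\mathcal H$ is the Sobolev space
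\[
\mathcal H=H^{1-\nu}(\sn)\ \text{ if }T=F,\qquad \mathcal H=H^{-\nu}(\sn)\ \text{ if }T=C .
\]
Thus $\mathcal H\supset L^2(\sn)$, unless $T=F$ and $n=2$, when $\mathcal H\supset C^1(\mathbb S^2)$.

The cylinder $\sn\times(0,\pi)$, with points $(u,t)$, carries the Lorentz metric $g=du^2-dt^2$ and the operator $\Box=\Delta_u-\partial_t^2$. A \emph{profile} is a function $\s:\sn\to(0,\pi)$ with Lipschitz constant $q<1$ in the geodesic distance. Its graph is denoted by $\Gamma_\s$. Since $|\nabla_u\arccos(a\cdot u)|\le|a|$ for $|a|<1$, each center has the profile
\begin{equation}\label{prof}
\s_A(u)=\arccos h_A(u)=\min_{a\in A}\,\arccos(a\cdot u).
\end{equation}

\subsection{The Associated Wave}
For smooth $f$, define $(Tf)(u,t)$ by (\ref{def}) with $\cos t$ in place of $h_A(u)$. The function $M=(\sin t)^{-2\nu}Ff$ satisfies the Darboux equation $M_{tt}+2\nu\cot t\,M_t=\Delta_uM$; see \cite{He}. For $N=Cf$ we have $N_t=Ff$, and Green's formula on the cap gives $N_{tt}-2\nu\cot t\,N_t=\Delta_uN$. In both cases
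\begin{equation}\label{wave}
v=(\sin t)^{-\nu}\,Tf\quad\text{satisfies}\quad \Box v=V(t)\,v,
\end{equation}
with $V$ real analytic on $(0,\pi)$. We call $v$ the \emph{wave} of $f$. For an open set $O\subset\sn$, let
\[
E_\s(O)=\int_O\big(v^2+v_t^2+|\nabla_uv|^2\big)(u,\s(u))\,du .
\]

\begin{lemma}\label{energy}
If two profiles $\s_0,\s_1$ coincide outside $O$, then $E_{\s_1}(O)\le K E_{\s_0}(O)$. The constant depends only on $n$, $q$, and a compact subinterval of $(0,\pi)$ containing the values of the profiles.
\end{lemma}

\begin{proof}
The density $e=v^2+v_t^2+|\nabla_uv|^2$ satisfies $e_t-2\dv_u(v_t\nabla_uv)=2(1-V)vv_t$. Let $\s_\theta=(1-\theta)\s_0+\theta\s_1$, and let $I(\theta)$ be the integral over $O$ of $e+2v_t\nabla_uv\cdot\nabla\s_\theta$, taken at $t=\s_\theta(u)$. As $q<1$, this integral is comparable to $E_{\s_\theta}(O)$. The divergence theorem gives $|I'|\le K' I$, and Gronwall's inequality applies.
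\end{proof}

On spherical harmonics of degree $j$, the maps $f\mapsto Cf,\ Ff,\ \partial_tFf$ at $t=\pi/2$ are multipliers of size $O(j^{-\nu-1})$, $O(j^{-\nu})$, $O(j^{1-\nu})$. Hence $E_\s(\sn)\le K\|f\|_{\mathcal H}^2$. By density, every $f\in\mathcal H$ has a wave $v\in H^1_{\rm loc}$, the traces of $v$ and $dv$ on $\Gamma_\s$ exist in $L^2$, and Lemma \ref{energy} remains true. This defines $T_Af$ on $\mathcal H$, in agreement with (\ref{def}) for continuous $f$. The equation $T_Af=0$ means that $v=0$ on $\Gamma_{\s_A}$.

We shall use two continuation properties.

\smallskip
(P1) \emph{If $v$ vanishes on one side of $\Gamma_\s$ near $p\in\Gamma_\s$, then it vanishes near $p$.} Indeed, apply Lemma \ref{energy} to $\s+\theta\zeta$, $|\theta|\le1$, where $\zeta\ge0$ is a small bump function and $O=\{\zeta>0\}$.

\smallskip
(P2) \emph{If the restriction to $\supp v$ of a smooth function $\vp$ has a local maximum at $p$, then $|\vp_t|=|\nabla_u\vp|$ at $p$.} This is Holmgren's theorem \cite[Theorem 8.6.5]{Ho}.

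\subsection{A Weighted Inequality}
In this subsection $\la\,,\ra$, $\nabla$, $\Hess$, $\Box$ and the volume element refer to $g$ or to any smooth positive multiple of $g$. Given smooth functions $\ell,m$, a constant $c_0$, and a function $z$, put
\[
w=e^\ell z,\quad X=\nabla\ell,\quad a=\la X,X\ra+2m+c_0,\quad b=\tfrac12\Box\ell+m,\quad S=Xw+bw,
\]
\begin{equation}\label{Q}
Q=\Hess\ell\,(\nabla w,\nabla w)+m\la\nabla w,\nabla w\ra+\big(\tfrac12Xa-ma-\tfrac12\Box b\big)w^2 .
\end{equation}

\begin{lemma}\label{carl}
Let $z=\zeta v$, where $v$ is a wave and $\zeta$ is smooth with compact support. Suppose that, near $\supp\zeta$, the open set $\Omega$ is bounded by disjoint pieces of graphs of profiles, on which $v=0$ and $X$ points out of $\Omega$ almost everywhere. Then
\[
\int_\Omega(S^2+Q)\le\frac14\int_\Omega e^{2\ell}\,|(\Box+c_0)z|^2 .
\]
\end{lemma}

\begin{proof}
For smooth $z$ we have $e^\ell(\Box+c_0)z=\Box w+aw-2S$. Multiplying by $-S$, we get
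\begin{equation}\label{id}
-Se^\ell(\Box+c_0)z=2S^2+Q-\dv J,
\end{equation}
\[
J=S\nabla w+\tfrac12\big(aw^2-\la\nabla w,\nabla w\ra\big)X-\tfrac12w^2\nabla b .
\]
Integrate (\ref{id}) over $\Omega$ for the waves of smooth approximations to $f$. By (\ref{wave}), the resulting volume and boundary integrals involve only $v$ and $dv$, so we can pass to the limit.

Locally $\Omega=\{G>0\}$ with $G=\pm(t-\s(u))$, and $\la\nabla G,\nabla G\ra<0$. The trace of $w$ is zero, and hence so are its tangential derivatives. Thus $dw=c\,dG$ on the boundary for some function $c$, and
\[
dG(J)=\tfrac12c^2\la\nabla G,\nabla G\ra\,dG(X)\ge0 .
\]
Therefore $\int_\Omega\dv J\le0$. It remains to bound the left side of (\ref{id}) by $S^2+\frac14e^{2\ell}|(\Box+c_0)z|^2$.
\end{proof}

\section{The Transform with One Center}

\subsection{Continuation Along a Graph}
We first need a version of (P2) at the boundary.

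\begin{lemma}\label{bdry}
Let $\s$ be a profile with Lipschitz constant $q$, and let $v=0$ on $\Gamma_\s$ near $p\in\Gamma_\s$. Let $\vp$ be smooth, $\vp(p)=0$, and
\[
q\,|\nabla_u\vp|<\vp_t<|\nabla_u\vp|\quad\text{at }p .
\]
If $v=0$ in $\{\vp>0,\ t>\s(u)\}$ near $p$, then $v=0$ near $p$. The same holds with the direction of $t$ reversed.
\end{lemma}

\begin{proof}
Take coordinates $Y=(x,t)$ centered at $p$, with $x$ normal coordinates on $\sn$, and fix $q<q_1<q_2<1$. Let $\mathcal K$ be the closure of $\supp v\cap\{t>\s\}$. Near $p$ we have $\vp\le0$ on $\mathcal K$. We claim that, for some $c>0$,
\begin{equation}\label{gap}
\vp(Y)\le-c|Y|\quad\text{if $Y\in\mathcal K$ is near $p$ and $t\ge q_1|x|$.}
\end{equation}
For such $Y\ne0$, the closed ball of radius $\varrho=c_1|Y|$ about $Y$ lies above $\Gamma_\s$, where $c_1>0$ depends on $q,q_1$. Fix a small $\theta>0$ and maximize $\vp(Y')-\theta|Y'-Y|^2/\varrho$ over the part of $\supp v$ in this ball. If $\vp(Y)>-\theta\varrho$, the maximum is attained in the open ball. The differential there is within $2\theta+o(1)$ of $d\vp(p)$, which contradicts (P2). This proves (\ref{gap}).

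Put
\[
\psi=\vp+\Lambda'\vp^2+\Lambda(t^2-q_2^2|x|^2),\qquad \mu=\Lambda(1+q_2^2).
\]
At a point of $\mathcal K$ near $p$, either (\ref{gap}) applies or $|t|\le q_1|x|$. Hence, for any $\Lambda,\Lambda'>0$, we have $\psi<0$ on $\mathcal K\setminus\{p\}$ near $p$. At $p$,
\[
\Hess\psi+\mu g=\Hess\vp+2\Lambda'\,d\vp^2+\Lambda(1-q_2^2)(dt^2+dx^2).
\]
Choose $\Lambda$ so large that this form is positive definite for all $\Lambda'\ge0$. Since $\la\nabla\vp,\nabla\vp\ra\ne0$, we can then choose $\Lambda'$ so that $\Hess\psi(\nabla\psi,\nabla\psi)>\mu\la\nabla\psi,\nabla\psi\ra$ at $p$.

Take $\ell=\tau\psi$, $m=\tau\mu$, $c_0=0$ in (\ref{Q}). Then $Q\ge c_2\tau^3w^2$ near $p$ for large $\tau$. The field $X$ points out of $\{t>\s\}$, because $\psi_t>q|\nabla_u\psi|$ near $p$. Let $\zeta$ have small support and equal $1$ near $p$. On $\mathcal K\cap\supp d\zeta$ we have $\psi\le-\gamma<0$. By Lemma \ref{carl},
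\[
(c_2\tau^3-K)\int_{t>\s}e^{2\tau\psi}\zeta^2v^2\le Ke^{-2\gamma\tau}.
\]
Letting $\tau\to\infty$, we find that $v=0$ above $\Gamma_\s$ near $p$. Now use (P1).
\end{proof}

Given profiles $\s_1,\s_2$, write $I_u=\{u\}\times[\s_1(u),\s_2(u)]$.

\begin{lemma}\label{spread}
Let $d=\s_2(u_0)-\s_1(u_0)>0$, and let $v$ vanish on both graphs over the ball $\dist(u,u_0)<d$. If $I_{u_0}$ does not meet $\supp v$, then neither does $I_u$ for $\dist(u,u_0)\le(1-q)d/6$.
\end{lemma}

\begin{proof}
Let $t_i=\s_i(u_0)$ and $q<\kappa<1$. Choose a smooth concave function $R$ on $\R$ that equals $\kappa(t-t_1)$ for $t\le t_1+d/3$ and $\kappa(t_2-t)$ for $t\ge t_2-d/3$. Put
\[
\vp_{\theta,\rho}=\theta R(t)+\rho-\dist(u,u_0),\qquad 0\le\theta\le1,\quad 0<\rho\le\rho_1=(1-q)d/3 .
\]
At a point of either graph, $R(t)\le q\dist(u,u_0)$. Hence
\begin{equation}\label{near}
\dist(u,u_0)\le\rho/(1-q)\le d/3\quad\text{on }(\Gamma_{\s_1}\cup\Gamma_{\s_2})\cap\{\vp_{\theta,\rho}\ge0\}.
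\end{equation}
Let $\mathcal K=\supp v\cap\{\s_1\le t\le\s_2\}$, which we may assume nonempty. Choose $\rho_0\in(0,\rho_1)$ so that $\dist(u,u_0)>\rho_0/(1-q)$ on $\mathcal K$.

Move $(\theta,\rho)$ from $(0,\rho_0)$ to $(1,\rho_0)$ and then to $(1,\rho_1)$. Initially $\max_{\mathcal K}\vp_{\theta,\rho}<0$. Suppose that the maximum becomes $0$, and is attained at $p=(u,t)$. Then $0<\dist(u,u_0)<\pi$, so $\vp=\vp_{\theta,\rho}$ is smooth at $p$, with $|\vp_t|\le\kappa<1=|\nabla_u\vp|$. By (P2), $p$ lies on one of the graphs. By (\ref{near}), this cannot happen while $\rho=\rho_0$, so $\theta=1$. Again by (\ref{near}), the graphs are distinct over $u$, and $\vp_t=\kappa$ if $p$ is on the lower one, $\vp_t=-\kappa$ if it is on the upper one. Lemma \ref{bdry} gives $p\notin\supp v$, a contradiction.

Thus $\vp_{1,\rho_1}<0$ on $\mathcal K$. On the other hand, $\vp_{1,\rho_1}\ge\rho_1-2\dist(u,u_0)$ on $I_u$.
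\end{proof}

\subsection{The Support Theorem}

\begin{theorem}\label{one}
Let $A$ be any center, $f\in\mathcal H$, and $T_Af=0$. If $f$ vanishes in a neighborhood of the closed cap $\{y\in\sn:y\cdot u\ge h_A(u)\}$ for one $u$, then $f=0$.
\end{theorem}

\begin{proof}
Let $U$ be the set of all $u$ with this property, and let $u_0\in U$. Then $v$ vanishes near the set $t+\dist(u,u_0)\le\s_A(u_0)$. Apply Lemma \ref{spread} with $\s_1\equiv\s_A(u_0)/3$ and $\s_2=\s_A$. If $\dist(u_1,u_0)\le(1-q)\s_A(u_0)/9$, we obtain $v=0$ on $O\times(0,R)$ for a small neighborhood $O$ of $u_1$ and some $R>\s_A(u_1)$. Since also $f=0$ on $O$, it follows that
\begin{equation}\label{hel}
\int_{\sn}f(y)\,\chi(u\cdot y)\,dy=0\qquad(u\in O)
\end{equation}
for all smooth $\chi$ supported in $(\cos R,\infty)$.

We now use Helgason's argument \cite{He}. Differentiation in $u$ gives $\int f(y)\,(y-(u\cdot y)u)\,\chi'(u\cdot y)\,dy=0$. So (\ref{hel}) holds for $y_if$, and by induction for the product of $f$ with any polynomial. Therefore $f=0$ where $y\cdot u_1>\cos R$, and $u_1\in U$. Thus $U$ contains a ball of fixed radius about each of its points. Hence $U=\sn$ and $f=0$.
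\end{proof}

\section{Uniqueness from Two Centers}

Lemma \ref{spread} needs a segment near which the wave is known to vanish. A crossing of two graphs provides one.

\begin{theorem}\label{edge}
For $q<1$ and $c>0$ there is $\e=\e(n,q,c)>0$ with the following property. Let a wave $v$ vanish on the graphs of two $q$-Lipschitz profiles $\s_1,\s_2$. Let $x=(x_1,y)$ be a chart on $\sn$ whose metric tensor at $x=0$ is within $\e$ of the identity. Suppose that $\s_1(0)=\s_2(0)$ and that, almost everywhere near $0$,
\begin{equation}\label{flat}
\partial_1(\s_2-\s_1)\ge c,\qquad |\nabla\s_i-P_i|\le\e\ \text{ wherever }\s_2>\s_1\quad(i=1,2),
\end{equation}
for some constant vectors $P_1,P_2$. Then $v=0$ in the part of $\{\s_1<t<\s_2\}$ that lies over a neighborhood of $0$.
\end{theorem}

The proof is postponed to Section \ref{proof}. Profiles of convex sets need not be differentiable, but (\ref{flat}) can always be achieved at a suitable point.

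\begin{lemma}\label{good}
Let $\s_1,\s_2$ be the profiles of two centers that are not internally tangent. Then $\{\s_1=\s_2\}$ is locally a Lipschitz hypersurface. If $D$ is a component of $\{\s_1<\s_2\}$ and $\partial D\ne\emptyset$, then the hypotheses of Theorem \ref{edge} on the profiles hold at some point of $\partial D$, near which $D=\{\s_1<\s_2\}$.
\end{lemma}

\begin{proof}
Take normal coordinates at a point $u_0$ where $\s_1=\s_2$. Let $\Sigma_i(x)$ be the set of gradients at $x$ of those functions $\arccos(a\cdot u)$ which realize the minimum (\ref{prof}) for $\s_i$. These functions are uniformly $C^2$. Consequently:
\begin{itemize}
\item $\Sigma_i$ is upper semicontinuous, and $\Sigma_i=\{\nabla\s_i\}$ wherever the gradient exists;
\item the right derivative is $\partial_1^+\s_i(x)=\min\{\xi_1:\xi\in\Sigma_i(x)\}$;
\item $\partial_1^+\s_i-Kx_1$ is nonincreasing in $x_1$, for some constant $K$.
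\end{itemize}

The sets $\Sigma_1(0)$, $\Sigma_2(0)$ are the images of the two faces with outer normal $u_0$ under the same injective affine map of the common supporting hyperplane. So they are compact, convex and disjoint. After a rotation of the coordinates, $\partial_1(\s_2-\s_1)\ge c>0$ near $0$. There $\{\s_1=\s_2\}$ is a Lipschitz graph $x_1=e(y)$, and $\{\s_1<\s_2\}=\{x_1>e(y)\}$. If $u_0\in\partial D$, the latter set is locally $D$.

Let $\e'>0$. The bounded functions $d_i(y)=\partial_1^+\s_i(e(y),y)$ are lower semicontinuous. In any open set, the points where such a function exceeds its supremum minus $\e'$ form a nonempty open subset. Using this twice, we find an open set, as close to $0$ as we please, on which $d_1$ and $d_2$ oscillate by at most $\e'$. In it choose a point $y_0$ where $e(y)$ and $\alpha(y)=\s_1(e(y),y)=\s_2(e(y),y)$ are differentiable. Put $x_0=(e(y_0),y_0)$.

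Each $\xi=(\xi_1,\xi')\in\Sigma_i(x_0)$ is the gradient of a smooth function touching $\s_i$ from above. Restricting that function to the graph of $e$, we get
\[
\xi'+\xi_1\nabla e(y_0)=\nabla\alpha(y_0).
\]
So $\Sigma_i(x_0)$ lies on a line, on which $\xi_1$ is a uniformly bi-Lipschitz parameter. Let $P_i$ be the point of this line with $\xi_1=d_i(y_0)$. Suppose that $x\to x_0$ through points of differentiability with $x_1>e(y)$. Then $\nabla\s_i(x)$ approaches $\Sigma_i(x_0)$, where $\xi_1\ge d_i(y_0)$, while
\[
\partial_1\s_i(x)\le d_i(y)+K(x_1-e(y))\le d_i(y_0)+\e'+o(1).
\]
Hence $|\nabla\s_i(x)-P_i|\le K'\e'$ for such $x$ near $x_0$. The constants $c$ and $K'$ do not depend on $\e'$, which can be taken as small as required.
\end{proof}

\begin{theorem}\label{two}
Let $A,B$ be compact convex sets in the open unit ball of $\R^{n+1}$, $n\ge2$. Suppose that neither contains the other and that they are not internally tangent. Let $T=F$ or $T=C$. If $f\in\mathcal H$ and $T_Af=T_Bf=0$, then $f=0$.
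\end{theorem}

\begin{proof}
The difference $\s_A-\s_B$ takes both signs. So every component $D$ of $\{\s_A\ne\s_B\}$ has nonempty boundary. Name the profiles so that $\s_1<\s_2$ on $D$, and let
\[
D'=\{u\in D:\ I_u\cap\supp v=\emptyset\}.
\]
This set is open. It is nonempty by Lemma \ref{good}, Theorem \ref{edge} and (P1). It is closed in $D$ by Lemma \ref{spread}. Hence $D'=D$.

It follows that the traces of $v$ and $dv$ on $\Gamma_{\s_A}$ vanish over $\{\s_A\ne\s_B\}$. By Lemma \ref{good}, this set has full measure. Thus $E_{\s_A}(\sn)=0$, and $v=0$ by Lemma \ref{energy}. The multiplier of $T$ on the harmonics of each degree is a nonzero function of $t$, so $f=0$.
\end{proof}

\begin{remark}
Neither hypothesis can be omitted.

(a) Let $A\subset B$ be balls about the origin whose radii are two positive zeros of the Gegenbauer polynomial $C_j^\nu$, $j\ge4$. They are not internally tangent. By the Funk--Hecke formula, $F_A$ and $F_B$ annihilate all spherical harmonics of degree $j$.

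(b) Let $n=3$, and let $\theta$ be the distance to a pole. Take a smooth, even, nonconstant function $G$ of period $2\pi/3$ which is constant near each multiple of $\pi/3$. The mean of $f=G'(\theta)/\sin\theta$ over a sphere of radius $t$ is
\[
\frac{G(\theta+t)-G(\theta-t)}{2\sin\theta\sin t}.
\]
It vanishes for $t=\pi/3$, and also near $(\theta,t)=(0,\pi/3)$. Let $h_A=1/2$ and $h_B=1/2+\zeta$, where $\zeta$ is $C^2$-small, changes sign, and is supported near the pole. Neither center contains the other, yet $F_Af=F_Bf=0$.
\end{remark}

\begin{remark}
Convexity was used only in Lemma \ref{good}. The conclusion of Theorem \ref{two} therefore holds for any two $C^1$ profiles that coincide somewhere and have different gradients wherever they coincide. This is a two-radius theorem for variable radii. In contrast with constant radii \cite{BZ}, there are no exceptional values.
\end{remark}

\section{Lower-Dimensional Sections and Convex Bodies}

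Say that a plane \emph{touches} $A$ if it meets $A$ and lies in a supporting hyperplane of $A$. When $A$ is a point, these are the planes through it, as in \cite{AR}.

\begin{corollary}
Let $A,B$ be disjoint centers and $2\le k\le n$. Let $f\in C(\sn)$, and $f\in C^1(\sn)$ if $k=2$. If $f$ has zero integral over $\sn\cap\tau$ for every $k$-plane $\tau$ touching $A$ or $B$, then $f=0$.
\end{corollary}

\begin{proof}
Each point of $\sn$ lies in a $(k+1)$-plane $\Pi$ that meets the relative interiors of both $A$ and $B$. Every outer normal of $A\cap\Pi$ in $\Pi$ is then the projection of an outer normal of $A$ at the same point \cite[Corollary 23.8.1]{Ro}. So the $k$-planes in $\Pi$ that support $A\cap\Pi$ touch $A$, and similarly for $B$. Apply Theorem \ref{two} to the sphere $\sn\cap\Pi$.
\end{proof}

\begin{corollary}
Let $L_0\subset\R^{n+1}$ be an ellipsoid centered at the origin. Let $A,B$ be compact convex subsets of its interior, neither nested nor internally tangent. Let $L_s$, $|s|<1$, be convex bodies whose radial functions form a real-analytic curve in $C^1(\sn)$. If the volume of $L_s\cap H$ is independent of $s$ for each hyperplane $H$ supporting $A$ or $B$, then $L_s=L_0$ for all $s$. The same holds for the volumes of the caps cut off by these hyperplanes.
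\end{corollary}

\begin{proof}
After a linear map, $L_0$ is the unit ball. If the curve is not constant, the radial function is $1+s^jf+O(s^{j+1})$ with $j\ge1$ and $0\ne f\in C^1(\sn)$. For the hyperplanes supporting $A$, the term of order $s^j$ in the section volume is $s^j(1-h_A^2)^{-1/2}F_Af$. In the cap volume it is $s^jC_Af$. The same is true for $B$, and Theorem \ref{two} gives $f=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{edge}}\label{proof}

Let $\Omega=\{\s_1<t<\s_2\}$ and $d=\s_2-\s_1$. Constants in the symbols $O(\cdot)$ depend only on $n,q,c$. The graphs of $(1-\theta)\s_1+\theta\s_2$, $0<\theta<1$, fill $\Omega$ with Jacobian $d$, and their energies are bounded by Lemma \ref{energy}. Hence $\int_\Omega d^{-1}|dv|^2<\infty$. Since $v=0$ on $\Gamma_{\s_1}$, Poincar\'e's inequality on vertical segments gives
\begin{equation}\label{fin}
\int_\Omega\big(d^{-1}|dv|^2+d^{-3}v^2\big)\,du\,dt<\infty .
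\end{equation}

\medskip
STEP I. \emph{Straightening the edge.}
Shift $t$ so that $\s_i(0)=0$. By (\ref{flat}), near $0$ the set $\{d>0\}$ lies on one side of a Lipschitz graph, and the functions $\s_i-P_i\cdot x$ are $O(\e)$-Lipschitz on its closure. Extend them from there to $O(\e)$-Lipschitz functions on $\R^n$. This does not change $\Omega$ near the origin.

The planes $t=P_i\cdot x$ are uniformly spacelike, and $|P_1-P_2|\ge c-2\e$. A Lorentz transformation of norm $O(1)$ takes the wedge between them to $\{|t|<\kappa x_1\}$. Here $\kappa=\tanh\beta_0$ stays in a compact subset of $(0,1)$ determined by $q$ and $c$. The two faces of $\Omega$ become $O(\e)$-Lipschitz perturbations of $t=\pm\kappa x_1$. They meet along a set $t=e_0(y)$, $x_1=e_1(y)$, where $e_0,e_1$ are $O(\e)$-Lipschitz.

Let $\tilde e_i(x_1,y)$ be the mollification of $e_i$ at scale $x_1>0$. Its derivatives of order $j\ge1$ are $O(\e x_1^{1-j})$. Introduce new coordinates by means of the map
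\[
(t,x_1,y)\mapsto(t+\tilde e_0,\ x_1+\tilde e_1,\ y).
\]
In these coordinates
\begin{equation}\label{faces}
\Omega=\{x_1>0,\ \s_-<t<\s_+\},\quad \s_\pm(0,y)=0,\quad\nabla\s_\pm=(\pm\kappa,0)+O(\e).
\end{equation}
Let $g_0=-dt^2+dx_1^2+dy^2$. In a sufficiently small neighborhood of the origin, $x_1^j\,\partial^j(g-g_0)=O(\e)$ for $j\le4$.

Write $x_1=r\cosh\beta$, $t=r\sinh\beta$, $r=e^{-\lambda}$. From now on we use the metric $\hat g=r^{-2}g$. In the frame $\partial_\beta,\partial_\lambda,r\partial_y$ it differs by $O(\e)$, together with four derivatives, from
\[
\hat g_0=r^{-2}g_0=-d\beta^2+d\lambda^2+e^{2\lambda}dy^2 .
\]
Put $z=r^\nu v$. Because $2\nu=n-1$, we have $\Box_{\hat g}z=r^{\nu+2}\Box_gv+v\,\Box_{\hat g}r^\nu$. Also $\Box_{\hat g_0}r^\nu=-\nu^2r^\nu$. After shrinking the neighborhood, (\ref{wave}) yields
\begin{equation}\label{eqz}
(\Box_{\hat g}+\nu^2)z=O(\e)\,z .
\end{equation}
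In $\Omega$ we have $d=O(r)$. Writing $z_y=r\nabla_yz$, we get from (\ref{fin}), near the origin,
\begin{equation}\label{finz}
\int_\Omega e^{\lambda}\big(z_\beta^2+z_\lambda^2+|z_y|^2+z^2\big)\,d{\rm vol}_{\hat g}<\infty .
\end{equation}

\medskip
STEP II. \emph{The model computation.}
Fix $\mu=1/(64n^2)$. Consider (\ref{Q}) for the metric $\hat g_0$, with
\[
\ell=s\lambda,\qquad m=-\mu s,\qquad c_0=\nu^2,
\]
where $s\ge1/2$ is constant. Here $\Hess\lambda=e^{2\lambda}dy^2$ and $\Box\lambda=2\nu$. Hence $\omega:=S/s=w_\lambda+(\nu-\mu)w$, and
\[
Q/s=(1-\mu)|w_y|^2+\mu w_\beta^2-\mu w_\lambda^2+\mu(s^2-2\mu s+\nu^2)w^2 .
\]
Substituting $w_\lambda=\omega-(\nu-\mu)w$, we obtain
\begin{align*}
\tfrac12\omega^2+Q/s={}&(\tfrac12-\mu)\omega^2+2\mu(\nu-\mu)\omega w+\mu(s^2-2\mu s+2\mu\nu-\mu^2)w^2\\
&+(1-\mu)|w_y|^2+\mu w_\beta^2 .
\end{align*}
The mixed term is at most $\omega^2/4+4\mu^2\nu^2w^2$ in absolute value. Moreover, $4\mu\nu^2\le s^2/4$ and $2\mu s\le s^2/2$. Therefore
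\begin{equation}\label{pos}
\tfrac12\omega^2+Q/s\ge\tfrac18\omega^2+\tfrac\mu4s^2w^2+\tfrac12|w_y|^2+\mu w_\beta^2 .
\end{equation}
So the left side is a positive definite quadratic form in $(w_\beta,w_\lambda,w_y,sw)$, uniformly for $s\ge1/2$.

\medskip
STEP III. \emph{The weight.}
For small $\delta,\eta>0$ and $|y|<\eta$, put
\[
\psi=\lambda+\log\big(\e\eta\,W(y)\big)-\delta\beta^2,\qquad W(y)=1-|y|^2/\eta^2 .
\]
The logarithm localizes the argument along the edge, and the term $\delta\beta^2$ gives the right sign on the faces. We work in $\overline\Omega\cap\{\psi\ge0\}$, where $r\le\e\eta W$. If $\eta$ is small, this set lies in the neighborhood of Step I. On it, the derivatives of $\log W$ of orders $1$ to $4$ in our frame are $O(\e)$, since $|\partial_y^j\log W|=O((\eta W)^{-j})$.

For $\tau>0$ take, in the metric $\hat g$,
\[
\ell=\Phi(\psi)=\frac\psi2+\frac\tau\e\big(e^{-\e}-e^{-\e\psi}\big),\qquad s=\Phi'(\psi),\qquad m=-\mu s,\qquad c_0=\nu^2 .
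\]
Then $s\ge1/2$, and $|\Phi^{(j)}|\le\e s$ for $j\ge2$. Up to errors $O(\delta+\e)$, uniformly in $\tau$, the quantities
\[
X/s,\quad \Hess\ell/s,\quad b/s,\quad a/s^2,\quad Xa/s^3,\quad \Box b/s
\]
at each point are those of Step II with the same value of $s$. So the coefficients of the form $\frac12(S/s)^2+Q/s$ in the variables $(w_\beta,w_\lambda,w_y,sw)$ change by $O(\delta+\e)$. Since $S^2\ge S^2/(2s)$, inequality (\ref{pos}) gives, for small $\delta$ and $\e$,
\begin{equation}\label{coer}
S^2+Q\ge c_1w^2,\qquad c_1=c_1(n)>0 .
\end{equation}

By (\ref{faces}), on the faces we have $\beta=\pm\beta_0+O(\e)$, and the outer conormal is a positive multiple of $\pm d\beta+O(\e)$. Since $\la d\beta,d\beta\ra=-1+O(\e)$, the value of this covector on $X=s\nabla\psi$ is
\[
s\,\big(2\delta\beta_0+O(\e)\big).
\]
Fix $\delta$, and then take $\e$ so small that this is positive. Thus $X$ points outward on both faces.

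\medskip
STEP IV. \emph{Conclusion.}
Let $\chi$ be smooth, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. The function $z_N=\chi(\psi)\chi(N-\lambda)z$ has compact support in $\overline\Omega$, away from the edge. Lemma \ref{carl} and (\ref{coer}) give
\[
c_1\int_\Omega e^{2\ell}z_N^2\le\frac14\int_\Omega e^{2\ell}\,|(\Box_{\hat g}+\nu^2)z_N|^2 .
\]
For small $\e$, the term coming from (\ref{eqz}) is absorbed by the left side. For fixed $\tau$, the weight $e^{2\ell}$ is at most a constant multiple of $e^\lambda$. By (\ref{finz}), the terms containing derivatives of $\chi(N-\lambda)$ tend to $0$ as $N\to\infty$. The remaining terms are supported in $\{0\le\psi\le1\}$, where $\ell\le\psi/2$ for every $\tau$. Using (\ref{finz}) again, we obtain
\[
\int_{\Omega\cap\{\psi>1\}}e^{2\Phi(\psi)}z^2\le K,
\]
with $K$ independent of $\tau$. For $\psi>1$ we have $\Phi(\psi)\to\infty$ as $\tau\to\infty$. Hence $z=0$ in $\Omega\cap\{\psi>1\}$. This set contains all points of $\Omega$ close enough to the origin, and the theorem follows. \qed

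\begin{thebibliography}{99}

\bibitem{A} M. Agranovsky, \emph{Injectivity of pairs of non-central Funk transforms}, arXiv:1912.05485.

\bibitem{AR} M. Agranovsky and B. Rubin, \emph{Non-geodesic spherical Funk transforms with one and two centers}, arXiv:1904.11457.

\bibitem{BL} J. A. Barker and D. G. Larman, \emph{Determination of convex bodies by certain sets of sectional volumes}, Discrete Math. 241 (2001), 79--96.

\bibitem{BZ} C. A. Berenstein and L. Zalcman, \emph{Pompeiu's problem on spaces of constant curvature}, J. Analyse Math. 30 (1976).

\bibitem{Fa} K. J. Falconer, \emph{X-ray problems for point sources}, Proc. London Math. Soc. 46 (1983).

\bibitem{FH} R. Froese and I. Herbst, \emph{Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators}, Comm. Math. Phys. 87 (1982).

\bibitem{Ga} R. J. Gardner, \emph{Geometric Tomography}, 2nd ed., Cambridge University Press, 2006.

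\bibitem{HR} J. Haddad and D. Ryabogin, \emph{On convex bodies with constant non-central sections}, arXiv:2605.00299.

\bibitem{He} S. Helgason, \emph{Integral Geometry and Radon Transforms}, Springer, 2011.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators}, Vols. I and IV, Springer, 1983 and 1985.

\bibitem{IK} A. D. Ionescu and S. Klainerman, \emph{Uniqueness results for ill-posed characteristic problems in curved space-times}, Comm. Math. Phys. 285 (2009).

\bibitem{Ma} R. Mazzeo, \emph{Unique continuation at infinity and embedded eigenvalues for asymptotically hyperbolic manifolds}, Amer. J. Math. 113 (1991).

\bibitem{Qz} M. Quellmalz, \emph{The Funk--Radon transform for hyperplane sections through a common point}, arXiv:1810.08105.

\bibitem{Q} E. T. Quinto, \emph{Pompeiu transforms on geodesic spheres in real analytic manifolds}, Israel J. Math. 84 (1993).

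\bibitem{Ro} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{Ru} B. Rubin, \emph{Generalized Minkowski--Funk transforms and small denominators on the sphere}, Fract. Calc. Appl. Anal. 3 (2000).

\bibitem{Sa} Y. Salman, \emph{Recovering functions defined on the unit sphere by integration on a special family of sub-spheres}, Anal. Math. Phys. 7 (2017).

\bibitem{Sch} R. Schneider, \emph{Functions on a sphere with vanishing integrals over certain subspheres}, J. Math. Anal. Appl. 26 (1969).

\bibitem{WQ} J. W. Webber and E. T. Quinto, \emph{Spherical Radon transforms with smoothly varying radii}, arXiv:2602.23512.

\bibitem{YZ} V. Yaskin and N. Zhang, \emph{Non-central sections of convex bodies}, arXiv:1509.08174.

\end{thebibliography}

\end{document}
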